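\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dr}{D_{\!r}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\title{A short proof of the resistance diameter theorem for line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pan, Liu, and Hong that the resistance
diameters of a connected simple graph $G$ and its line graph satisfy
$\Dr(L(G))\le\Dr(G)$, with equality exactly for cycles and $K_4$. We show more
precisely that the resistance between two vertices $e,f$ of $L(G)$ is at most
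the resistance in $G$ between some end of $e$ and some end of $f$. The main
step shifts a potential on $L(G)$ forward and backward along a cycle through
$e$ and $f$ and averages the two energies. If there is no such cycle, one
explicit flow to a cut vertex gives the required estimate.
\end{abstract}

\section{Introduction}
\subsection{Background and related work}

Throughout, $G$ is a finite connected simple graph with at least one edge, and
$d(v)$ is the degree of $v$ in $G$. The vertices of the line graph $L(G)$ are
the edges of $G$, and two of them are adjacent if they share an end. Regard
each edge as a unit resistor. The effective resistance $R_G(x,y)$ is then the
resistance distance of Klein and Randi\'c \cite{KR}, and the
\emph{resistance diameter} of $G$ is
\[
 \Dr(G)=\max_{x,y\in V(G)}R_G(x,y).
\]

Xu, Li, Hua, and Pan \cite{XLHP} conjectured that $\Dr(L(G))\le\Dr(G)$, and
established this for trees and unicyclic graphs. Pan, Liu, and Hong
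\cite{PLH} recently proved the conjecture and found the extremal graphs.
Theirs is the only earlier proof known to us. It removes leaves by induction,
decomposes the remaining graph into maximal degree-two paths, and rounds the
two terminals to vertices of $G$. The rounding errors are then compared with
lower bounds on the diameter. The case analysis and algebra behind these
estimates occupy five appendices.

\subsection{Main result and proof outline}

We give a new proof of their theorem, including the equality statement.

\begin{theorem}[Pan, Liu, and Hong]\label{thm:main}
Let $G$ be a finite connected simple graph with at least one edge. Then
$\Dr(L(G))\le\Dr(G)$. The two sides are equal exactly when $G$ is a cycle or
$K_4$.
\end{theorem}

The proof becomes easier when one aims at a stronger statement in which the
diameter does not appear. For $e,f\in E(G)$, put
\[
 M(e,f)=\max_{x\in e,\ y\in f}R_G(x,y).
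\]

\begin{theorem}[Endpoint comparison]\label{thm:local}
Any two distinct edges $e,f$ of $G$ satisfy $R_{L(G)}(e,f)\le M(e,f)$. The
inequality is strict unless $G$ is a cycle or $K_4$.
\end{theorem}

Suppose that $e$ and $f$ lie on a common cycle. A function on the edges of
this cycle can be moved to its vertices in two ways, one for each direction
of travel. Lemma~\ref{lem:shift} turns a function on $V(L(G))$ in this way
into two functions on $V(G)$ whose average energy is no larger. This is the
main new idea, and it already proves the inequality for all $2$-connected
graphs. For edges in different blocks, resistances add across a cut vertex,
and Lemma~\ref{lem:root} bounds each side separately. Equality is decided by
examining the difference of the two shifted functions.

For the second case we borrow two ideas from \cite{PLH}. One is the
representation of $L(G)$ by stars, a form of the classical star--mesh
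transformation \cite{Kennelly}. The other is to add rooted estimates across a
cut vertex, which is how pendant cycles are treated there.
Lemma~\ref{lem:root} is close in statement to
\cite[Lemmas~5.1, 5.2, and~5.4]{PLH}, but is proved differently. No result of
\cite{PLH} is assumed.

Section~2 recalls the electrical facts we need. Sections~3 and~4 treat the two
cases, Section~5 proves both theorems, and Section~6 comments on sharpness.

\section{Electrical preliminaries}

\subsection{Energy, potentials, and flows}

Let $N$ be a connected network with edge resistances $r_{xy}$. The energy of
$g\colon V(N)\to\R$ is
$\cE_N(g)=\sum_{xy\in E(N)}(g(x)-g(y))^2/r_{xy}$. On $G$ we write
$\Delta g(x)=\sum_{y\sim x}(g(x)-g(y))$ for the current leaving $x$, and
$\one_x$ for the indicator of $x$. The following facts are standard
\cite{DS,LP}.

\begin{itemize}
\item \emph{Dirichlet's principle.} For $x\ne y$, the minimum of $\cE_N(g)$
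subject to $g(x)=1$ and $g(y)=0$ is $1/R_N(x,y)$. On $G$, the minimizer
satisfies $\Delta g=(\one_x-\one_y)/R_G(x,y)$. In particular, any solution of
$\Delta g=\one_x-\one_y$ has energy $R_G(x,y)$.
\item \emph{Thomson's principle.} $R_N(x,y)$ is the least energy
$\sum_h r_h\theta_h^2$ of a unit flow $\theta$ from $x$ to $y$. Hence
effective resistance is monotone in the edge resistances, and
$R_N(x,y)=R_N(x,c)+R_N(c,y)$ if every $x$--$y$ path contains $c$.
\item \emph{Maximum principle.} If $g$ is maximal at $x$, then
$\Delta g(x)\ge0$, with equality only if $g$ is maximal at every neighbor of
$x$. Thus a nonconstant $g$ attains its maximum at some vertex where
$\Delta g>0$. The same holds for minima with the signs reversed.
\end{itemize}

We also need an inequality of Coppersmith, Feige, and Shearer \cite{CFS}.

\begin{lemma}[Degree bound]\label{lem:degree}
If $uv\in E(G)$, then $R_G(u,v)\ge\frac1{d(u)+1}+\frac1{d(v)+1}$.
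\end{lemma}
\begin{proof}
Call the two summands $a$ and $b$. The function $a\one_u-b\one_v$ has energy
\[
 (a+b)^2+(d(u)-1)a^2+(d(v)-1)b^2\le(d(u)+1)a^2+(d(v)+1)b^2=a+b.
\]
Its values at $u$ and $v$ differ by $a+b$, so Dirichlet's principle gives
$R_G(u,v)\ge a+b$.
\end{proof}

\subsection{Cliques and stars}

Let $E_v$ be the set of edges at $v$. For $\varphi\colon E(G)\to\R$, let
$\bar\varphi(v)$ be the mean of $\varphi$ on $E_v$, and put
\begin{equation}\label{eq:clique}
 K_v(\varphi)=\sum_{\{h,h'\}\subseteq E_v}\bigl(\varphi(h)-\varphi(h')\bigr)^2
 =d(v)\sum_{h\in E_v}\bigl(\varphi(h)-\bar\varphi(v)\bigr)^2.
\end{equation}
As $G$ is simple, the cliques on the sets $E_v$ partition the edges of $L(G)$.
Therefore
\begin{equation}\label{eq:line-energy}
 \cE_{L(G)}(\varphi)=\sum_{v\in V(G)}K_v(\varphi).
\end{equation}
The \emph{star network} $\cS$ has node set $V(G)\sqcup E(G)$. For each
$v\in V(G)$ and $h\in E_v$, it has a resistor of resistance $1/d(v)$ between
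$v$ and $h$, called an \emph{arm at $v$}. The next lemma is
\cite[Lemma~3.1]{PLH}.

\begin{lemma}[Star network]\label{lem:star}
All $e,f\in E(G)$ satisfy $R_{L(G)}(e,f)=R_\cS(e,f)$.
\end{lemma}
\begin{proof}
The extension of $\varphi\colon E(G)\to\R$ to $\cS$ of least energy takes the
value $\bar\varphi(v)$ at each $v$. By \eqref{eq:clique} and
\eqref{eq:line-energy}, its energy is $\cE_{L(G)}(\varphi)$. Now apply
Dirichlet's principle.
\end{proof}

\section{Edges on a common cycle}\label{sec:cycle}

Let $C=v_0v_1\cdots v_{n-1}v_0$ be a cycle of $G$, and put $e_i=v_iv_{i+1}$,
with indices modulo $n$. We call all edges outside $E(C)$, including the
chords of $C$, \emph{external}. Given $\varphi\colon E(G)\to\R$, define
$g^+,g^-\colon V(G)\to\R$ by
\begin{equation}\label{eq:shifts}
 g^+(v_i)=\varphi(e_i),\qquad g^-(v_i)=\varphi(e_{i-1}),\qquad
 g^\pm(v)=\bar\varphi(v)\quad(v\notin V(C)).
\end{equation}

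\begin{lemma}[Cycle shift]\label{lem:shift}
We have $\cE_G(g^+)+\cE_G(g^-)\le2\,\cE_{L(G)}(\varphi)$. If equality holds,
then
\begin{equation}\label{eq:midpoint}
 g^+(x)+g^+(y)=g^-(x)+g^-(y)\qquad\text{for every external edge }xy.
\end{equation}
\end{lemma}
\begin{proof}
Let $g$ be $g^+$ or $g^-$. In either case the edges of $C$ contribute
$\sum_i(\varphi(e_i)-\varphi(e_{i-1}))^2$ to $\cE_G(g)$. An external edge
$h=xy$ contributes
\begin{equation}\label{eq:split}
 \bigl(g(x)-g(y)\bigr)^2
 \le2\bigl(g(x)-\varphi(h)\bigr)^2+2\bigl(g(y)-\varphi(h)\bigr)^2,
\end{equation}
with equality only if $g(x)+g(y)=2\varphi(h)$. Average over the two choices of
$g$ and group the terms by vertices. The vertex $v_i$ receives
\[
 \bigl(\varphi(e_i)-\varphi(e_{i-1})\bigr)^2+
 \sum_{h\in E_{v_i}\setminus E(C)}
 \Bigl[\bigl(\varphi(e_i)-\varphi(h)\bigr)^2
      +\bigl(\varphi(e_{i-1})-\varphi(h)\bigr)^2\Bigr].
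\]
These are distinct terms of $K_{v_i}(\varphi)$. A vertex $v\notin V(C)$
receives $2\sum_{h\in E_v}(\bar\varphi(v)-\varphi(h))^2$. This is zero if
$d(v)=1$, and at most $K_v(\varphi)$ by \eqref{eq:clique} otherwise. The
inequality now follows from \eqref{eq:line-energy}. Equality forces equality in
\eqref{eq:split} for both choices of $g$, which gives \eqref{eq:midpoint}.
\end{proof}

\begin{proposition}\label{prop:cycle}
If distinct edges $e,f$ lie on a common cycle, then $R_{L(G)}(e,f)\le M(e,f)$.
\end{proposition}
\begin{proof}
Label the cycle so that $e=e_0$ and $f=e_k$, where $0<k<n$. Let $\varphi$
minimize $\cE_{L(G)}$ subject to $\varphi(e)=1$ and $\varphi(f)=0$. Then
$g^+(v_0)=g^-(v_1)=1$ and $g^+(v_k)=g^-(v_{k+1})=0$. Dirichlet's principle and
Lemma~\ref{lem:shift} give
\begin{equation}\label{eq:chain}
 \frac2{M(e,f)}\le\frac1{R_G(v_0,v_k)}+\frac1{R_G(v_1,v_{k+1})}
 \le\cE_G(g^+)+\cE_G(g^-)\le\frac2{R_{L(G)}(e,f)},
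\end{equation}
as required.
\end{proof}

\section{Edges in different blocks}\label{sec:blocks}

\begin{lemma}[Cut-vertex estimate]\label{lem:root}
Let $c$ be a cut vertex of $G$ with $d(c)\ge3$, and let $e\in E(G)$. Then
\[
 R_\cS(e,c)\le\max_{x\in e}R_G(x,c).
\]
If equality holds, then $d(c)=3$ and two neighbors of $c$ lie in the component
of $G-c$ that meets $e$.
\end{lemma}
\begin{proof}
Suppose first that $e=cx$. The indicator of the component of $G-c$ containing
$x$ has energy less than $d(c)$, so $R_G(x,c)>1/d(c)\ge R_\cS(e,c)$.

Now let $e=uv$ with $c\notin e$. Take the potential $\psi$ on $G$ that drives a
unit current to $c$ when $u$ and $v$ are wired together. Thus
\[
 \psi(u)=\psi(v),\qquad
 \Delta\psi=\alpha_u\one_u+\alpha_v\one_v-\one_c,\qquad
 \alpha_u+\alpha_v=1.
\]
The maximum principle gives $\alpha_u,\alpha_v\ge0$, and we may assume
$\alpha_u\ge\alpha_v$. We show that
\begin{equation}\label{eq:sandwich}
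 R_\cS(e,c)\le\cE_G(\psi)+\frac{\alpha_u^2}{d(u)+1}+\frac{\alpha_v^2}{d(v)+1}
 \le R_G(v,c).
\end{equation}

\emph{The right inequality.} Let $\Delta\chi=\one_v-\one_u$. Then
$\Delta(\psi+\alpha_u\chi)=\one_v-\one_c$. The energy inner product of $\psi$
and $\chi$ is $\sum_x\psi(x)\Delta\chi(x)=\psi(v)-\psi(u)=0$. Hence
\[
 R_G(v,c)=\cE_G(\psi+\alpha_u\chi)=\cE_G(\psi)+\alpha_u^2R_G(u,v).
\]
Lemma~\ref{lem:degree} gives the right inequality, and it is strict unless
$\alpha_u=\alpha_v=1/2$.

\emph{The left inequality.} Define a flow in $\cS$ as follows. Send $\alpha_x$
from the node $e$ to each $x\in e$. For every edge $h\ne e$, send the current
of $\psi$ on $h$ through the two arms that meet at the node $h$. Since $\psi$
has no current on $e$, this is a unit flow from $e$ to $c$. If every arm had
resistance $1/2$, its energy would be
\[
 \cE_G(\psi)+\tfrac12\bigl(\alpha_u^2+\alpha_v^2\bigr).
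\]
Compared with this value, an arm at $w$ carrying current $\theta$ \emph{saves}
$(\frac12-\frac1{d(w)})\theta^2$. By conservation of flow, an arm at a leaf
carries no current, so no saving is negative. By Thomson's principle, it is
enough to assign disjoint sets of arms to those $x\in e$ with $\alpha_x>0$, in
such a way that the arms assigned to $x$ save at least
\begin{equation}\label{eq:saving}
 \Bigl(\frac12-\frac1{d(x)+1}\Bigr)\alpha_x^2.
\end{equation}
Such an $x$ is not a leaf, so there are two cases.

\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d=d(x)\ge3$, assign all arms at $x$. One of them brings in
$\alpha_x$, and the other $d-1$ take out $\alpha_x$ in total. By
Cauchy--Schwarz they save at least
\[
 \Bigl(\frac12-\frac1d\Bigr)\Bigl(1+\frac1{d-1}\Bigr)\alpha_x^2
 =\Bigl(\frac12-\frac1{2d-2}\Bigr)\alpha_x^2.
\]
This suffices because $2d-2\ge d+1$.
\item If $d(x)=2$, follow the current $\alpha_x$ from $x$ along the edge other
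than $e$, and onward through vertices of degree two. The current stays equal
to $\alpha_x$ and $\psi$ strictly decreases, so the walk never returns to $u$
or $v$ and never repeats a vertex. It cannot end at a leaf, so it arrives at a
vertex $w\notin e$ with $d(w)\ge3$, possibly $w=c$. Assign the arm at $w$ by
which it arrives. This arm saves
$(\frac12-\frac1{d(w)})\alpha_x^2\ge(\frac12-\frac13)\alpha_x^2$, as required.
\end{enumerate}
An arm assigned in (ii) is not at $u$ or $v$, and it determines $x$ by
retracing the walk. The assigned sets are therefore disjoint, and
\eqref{eq:sandwich} follows.

\emph{Equality.} If equality holds in the lemma, then $\alpha_u=\alpha_v=1/2$,
the assigned sets save exactly \eqref{eq:saving}, and no other arm saves
anything. Each arm at $c$ that carries current has a positive saving, so it was
assigned in (ii). This forces $d(c)=3$, and the arm carries current $1/2$. A
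unit current enters $c$, so there are two such arms. They end walks from $u$
and $v$ that avoid $c$ until their last step, which proves the final
assertion.
\end{proof}

\begin{proposition}\label{prop:blocks}
If distinct edges $e,f$ lie on no common cycle, then $R_{L(G)}(e,f)<M(e,f)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:star} we may work with $R_\cS(e,f)$. Suppose first that $e$
and $f$ are both bridges. Choose $x\in e$ and $y\in f$ so that every $x$--$y$
path uses both edges. Arms at leaves carry no current between $e$ and $f$, and
all other arms have resistance at most $1/2$. Hence $R_\cS(e,f)$ is at most the
resistance between the midpoints of $e$ and $f$ in $G$, which is $R_G(x,y)-1$.

Otherwise we may assume that $e$ is not a bridge. Two distinct edges of one
block lie on a common cycle \cite[Section~3.1]{Diestel}, so the block $B$ of
$e$ does not contain $f$. Thus $B$ contains a cut vertex $c$ of $G$ such that
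$e$ and $f$ meet different components of $G-c$. As $B$ is $2$-connected,
$d(c)\ge3$. Additivity across $c$, in both $\cS$ and $G$, and
Lemma~\ref{lem:root} give
\[
 R_\cS(e,f)=R_\cS(e,c)+R_\cS(f,c)
 \le\max_{x\in e}R_G(x,c)+\max_{y\in f}R_G(y,c)=M(e,f).
\]
Equality would require $c$ to have degree three and two neighbors in each of
two components of $G-c$, which is impossible.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:local}}

\subsection{The inequalities}

Propositions~\ref{prop:cycle} and~\ref{prop:blocks} show that
$R_{L(G)}(e,f)\le M(e,f)\le\Dr(G)$ for all distinct edges $e,f$. This proves
the inequalities in both theorems.

\subsection{The equality case}

\begin{lemma}[Rigidity]\label{lem:rigidity}
If $R_{L(G)}(e,f)=M(e,f)$ for distinct edges $e,f$, then $G$ is a cycle or
$K_4$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:blocks}, some cycle contains $e$ and $f$. Let $C$ be a
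\emph{shortest} one, and keep the notation from the proof of
Proposition~\ref{prop:cycle}. Equality holds throughout \eqref{eq:chain}. Hence
$R_G(v_0,v_k)=R_G(v_1,v_{k+1})=M(e,f)$, and $g^+$ and $g^-$ are the minimizers
in Dirichlet's principle. With $I=1/M(e,f)$, this gives
\begin{equation}\label{eq:harmonic}
 \Delta g^+=I(\one_{v_0}-\one_{v_k}),\qquad
 \Delta g^-=I(\one_{v_1}-\one_{v_{k+1}}).
\end{equation}
Put $\delta=g^+-g^-$ and $\delta_i=\delta(v_i)=g^+(v_i)-g^+(v_{i-1})$. By
\eqref{eq:shifts} and \eqref{eq:midpoint},
\begin{equation}\label{eq:odd}
 \delta=0\ \text{ off }V(C),\qquad
 \delta(y)=-\delta(x)\ \text{ for every external edge }xy.
\end{equation}
Each vertex of $C-v_0$ is joined to $v_k$ by a path avoiding $v_0$, so the
maximum principle gives $g^+<1$ on $C-v_0$. Likewise $g^+>0$ on $C-v_k$. Thus
\begin{equation}\label{eq:signs}
 \delta_1<0<\delta_0,\qquad \delta_k<0<\delta_{k+1}.
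\end{equation}
We are free to reverse $C$, and to exchange $e$ and $f$ while replacing
$\varphi$ by $1-\varphi$. Each operation changes the function $\delta$ only by
a sign, and together they let any end of $e$ or $f$ play the role of $v_0$.

\smallskip
\emph{Case 1: some end of $e$ or $f$ has degree two.} Assume $d(v_0)=2$. Let
$m_i=d(v_i)-2$, and let
\[
 J_i^\pm=\sum_{w:\ v_iw\text{ external}}\bigl(g^\pm(v_i)-g^\pm(w)\bigr)
\]
be the current leaving $v_i$ through external edges. By \eqref{eq:odd},
$J_i^+-J_i^-=2m_i\delta_i$. Since $g^-(v_{i+1})=g^+(v_i)$ for all $i$,
\[
 \Delta g^+(v_i)=\delta_i-\delta_{i+1}+J_i^+,\qquad
 \Delta g^-(v_{i+1})=\delta_i-\delta_{i+1}+J_{i+1}^-.
\]
By \eqref{eq:harmonic}, the two left sides are equal, vanish for $i\ne0,k$, and
sum to zero over $i$. Writing $J_i=J_i^+=J_{i+1}^-$, we obtain
\[
 J_i=J_{i-1}+2m_i\delta_i\quad(\text{all }i),\qquad
 \delta_{i+1}=\delta_i+J_i\quad(i\ne0,k),\qquad
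 \sum_iJ_i=0.
\]
Running the two recurrences forward from $J_0=0$ and $\delta_1<0$ gives
$\delta_i<0$ and $J_i\le0$ for $1\le i\le k$. Running them backward from
$J_n=J_0=0$ and $\delta_n=\delta_0>0$ gives $\delta_i>0$ and $J_i\le0$ for
$k<i\le n$. The $J_i$ sum to zero, so they all vanish. As no $\delta_i$ is zero,
every $m_i$ vanishes, and $G=C$.

\smallskip
\emph{Case 2: every end of $e$ and $f$ has an external edge.} By \eqref{eq:odd}
and \eqref{eq:signs}, all external edges at these ends are chords of $C$. By
\eqref{eq:harmonic},
\[
 \Delta\delta=I(\one_{v_0}+\one_{v_{k+1}}-\one_{v_1}-\one_{v_k}).
\]
So $|\delta|$ attains its maximum at an end of $e$ or $f$, which we may take to
be $v_0$. Let $v_0w$ be a chord. Then $\delta(w)=-\delta_0$ is the minimum of
$\delta$, and $w$ has a neighbor with a larger value. Hence
$\Delta\delta(w)<0$, and $w\in\{v_1,v_k\}$. Since $v_0w$ is a chord, $w=v_k$
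and $2\le k\le n-2$.

Because $C$ is shortest, every chord joins $\{v_1,\dots,v_k\}$ to
$\{v_{k+1},\dots,v_n\}$. Let $v_1v_j$ be any chord at $v_1$, so that $k<j<n$.
The cycle
\[
 v_1v_0v_kv_{k+1}\cdots v_jv_1
\]
contains $e$ and $f$, so its length $j-k+3$ is at least $n$. This forces $k=2$
and $j=n-1$. A chord at $v_{k+1}=v_3$ must now end in $\{v_1,v_2\}$, so it is
$v_1v_3$. Taking $j=3$ gives $n=4$. The four vertices of $C$ are thus pairwise
adjacent, and all their external edges are chords. Hence $G=K_4$.
\end{proof}

\begin{proof}[Completion of the proofs]
Lemma~\ref{lem:rigidity} gives the strictness in Theorem~\ref{thm:local}. It
follows that $\Dr(L(G))<\Dr(G)$ unless $G$ is a cycle or $K_4$; when $G$ has
only one edge, this inequality reads $0<1$.

Conversely, a cycle is isomorphic to its line graph. In $K_4$ all distinct
vertices are at resistance $1/2$. Two disjoint edges of $K_4$ are nonadjacent
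in $L(K_4)$, and both are adjacent to the other four vertices. These four are
at equal potential, so the resistance is that of four parallel paths of length
two, namely $1/2$. Thus equality holds for $K_4$ as well.
\end{proof}

\section{Concluding remarks}

For edges on a common cycle, \eqref{eq:chain} says more than
Theorem~\ref{thm:local}: the resistance $R_{L(G)}(e_0,e_k)$ is at most the
harmonic mean of $R_G(v_0,v_k)$ and $R_G(v_1,v_{k+1})$. This sharper bound has
further equality cases. Let $G$ be a $4$-cycle with one chord, and take two
opposite edges of the cycle. The two resistances in $G$ are $1/2$ and $1$, and
the resistance in $L(G)$ is their harmonic mean $2/3$. It is therefore
essential in Lemma~\ref{lem:rigidity} that the two shifted potentials carry the
same current $I$.

\begin{thebibliography}{9}

\bibitem{CFS}
D.~Coppersmith, U.~Feige, and J.~Shearer,
Random walks on regular and irregular graphs,
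\emph{SIAM J. Discrete Math.} 9 (1996), 301--308.

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{DS}
P.~G. Doyle and J.~L. Snell, \emph{Random Walks and Electric Networks},
Mathematical Association of America, 1984.

\bibitem{Kennelly}
A.~E. Kennelly, The equivalence of triangles and three-pointed stars in
conducting networks, \emph{Electrical World and Engineer} 34 (1899), 413--414.

\bibitem{KR}
D.~J. Klein and M.~Randi\'c, Resistance distance,
\emph{J. Math. Chem.} 12 (1993), 81--95.

\bibitem{LP}
R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks},
Cambridge University Press, 2016.

\bibitem{PLH}
X.-F. Pan, X.-Y. Liu, and Z.-M. Hong,
A proof of the resistance diameter conjecture for line graphs,
arXiv:2609.15133, 2026.

\bibitem{XLHP}
S.-A. Xu, Y.-X. Li, H.~Hua, and X.-F. Pan,
On the resistance diameters of graphs and their line graphs,
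\emph{Discrete Appl. Math.} 306 (2022), 174--185.

\end{thebibliography}

\end{document}
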